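\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{hypothesis}[teo]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\tf}{\mathcal{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Cov}{\mathrm{Cov}}

\begin{document}

\title{Weak convergence to the stochastic heat equation from tightness alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a sequence of parabolic equations on the circle with random potential, source, transport term and diffusivity, and with a Lipschitz drift. The coefficients are stationary and become independent on disjoint space-time rectangles. We assume nothing about their moments, scaling or rate of mixing, and we do not assume that they converge. We prove that, if the solutions are tight in the space of continuous functions for two suitable initial conditions (one, when there is no source), then they are tight for all initial conditions, and every limit solves an It\^o stochastic heat equation with constant coefficients driven by Gaussian space-time white noise. In particular, the Hopf--Cole solution is the only random continuous limit of the KPZ equation with such a forcing. The proof rests on a characterisation of the multiplicative stochastic heat equation, in the spirit of L\'evy's characterisation of Brownian motion, which uses no moment formula. The noise is identified by showing that the ratio of two solutions has no quadratic variation in space.
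\end{abstract}

\section{Introduction}

Space-time white noise is an idealisation of random inputs with short correlations, and one would like to know when the idealisation is correct. For the heat equation with an additive input, Bardina, Jolis and Quer-Sardanyons \cite{bjq} gave a general answer. They assume that the integrated input converges to the Brownian sheet and satisfies two moment inequalities. One inequality gives tightness of the solutions in the space of continuous functions, and the other assumptions identify the limit.

When the input multiplies the solution, its limit no longer determines the limit of the solution. A divergent constant has to be subtracted \cite{hp,cs,gt}, and a transport term may appear \cite{hs,parekh}. The randomness may average out \cite{pp}. An input that tends to zero may still produce a white noise \cite{hairer}. Each of these theorems fixes a class of inputs and a scaling, and finds the limit by a computation adapted to them. For the linear equation, all the limits just mentioned belong to one finite-dimensional family. This raises the question behind all of them: can an input with short correlations produce any other continuous limit? We prove that it cannot.

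Let $\T=\R/\mathbb Z$ and $\hat f(k)=\int_\T f(x)e^{-2\pi ikx}dx$. We study the equations
\begin{equation}\label{approx}
\frac{\partial U_n}{\partial t}=a_n\frac{\partial^2U_n}{\partial x^2}+v_n\frac{\partial U_n}{\partial x}+V_nU_n+b(U_n)+\theta_n,\qquad (t,x)\in[0,\infty)\times\T,
\end{equation}
where $b:\R\to\R$ is Lipschitz and $\Theta_n=(a_n,v_n,V_n,\theta_n)$ is a random field on $[0,\infty)\times\T$. For each $n$, the paths of $a_n>0$ and $v_n$ are smooth, and those of $V_n$ and $\theta_n$ are measurable and locally bounded. Thus (\ref{approx}) has a unique continuous mild solution for every continuous initial condition. These regularity assumptions are not uniform in $n$. Any renormalisation constant is regarded as part of the coefficients. The main case is $a_n=1$, $v_n=\theta_n=0$. The case $a_n=1$, $v_n=V_n=0$ is the periodic version of the problem in \cite{bjq}.

\begin{hypothesis}\label{hyp1}
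There are positive numbers $\ep_n,\ep_n'\to0$ such that the law of $\Theta_n$ is invariant under the shifts $t\mapsto t+\ep_n$ and $x\mapsto x+\ep_n'$.
\end{hypothesis}

By a rectangle we mean a set $[s,t]\times I$, where $I$ is a closed arc or the whole circle.

\begin{hypothesis}\label{hyp2}
For any two disjoint rectangles $R$ and $R'$,
$$\lim_{n\to\infty}\ \sup\big\{|P(B\cap B')-P(B)P(B')|:\ B\in\sigma(\Theta_n|_R),\ B'\in\sigma(\Theta_n|_{R'})\big\}=0.$$
\end{hypothesis}

\begin{hypothesis}\label{hyp3}
There are $T_0>0$ and $u_0\in\C(\T)$, with $\hat u_0(0)\neq0$ and $\hat u_0(1)\neq0$, such that the solutions of (\ref{approx}) with $b=0$, started from $u_0$ and from $0$, have tight laws in $\C([0,T_0]\times\T)$.
\end{hypothesis}

If $\theta_n=0$, the solution started from $0$ vanishes, and Hypothesis \ref{hyp3} concerns a single initial condition, for instance $2+\cos2\pi x$.

The limit equation is
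\begin{equation}\label{limit}
\frac{\partial U}{\partial t}=D\frac{\partial^2U}{\partial x^2}+v\frac{\partial U}{\partial x}+cU+c'+b(U)+U\dot W_1+\dot W_2 .
\end{equation}
Here $D\geq0$ and $v,c,c'\in\R$ are constants, and $\dot W_1,\dot W_2$ are jointly Gaussian white noises with
$$E\big[\dot W_i(t,x)\dot W_j(s,y)\big]=\Sigma_{ij}\,\delta(t-s)\,\delta(x-y).$$
The matrix $\Sigma$ is nonnegative definite, and we require $\Sigma=0$ if $D=0$. The equation is understood in the It\^o sense. It has a unique continuous adapted solution, and its weak and mild formulations are equivalent \cite{walsh,shiga}. Our main result is the following.

\begin{teo}\label{main}
Assume Hypotheses \ref{hyp1}, \ref{hyp2} and \ref{hyp3}. Then every subsequence has a further subsequence, and parameters $(D,v,c,c',\Sigma)$, with the following property. For every Lipschitz $b$, every continuous initial condition and every $T>0$, the solution $U_n$ of (\ref{approx}) converges in law in $\C([0,T]\times\T)$, along this subsequence, to the solution of (\ref{limit}). The convergence is joint for finitely many drifts and initial conditions.

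If the two sequences in Hypothesis \ref{hyp3} converge in law, no subsequence is needed. If $\theta_n=0$, then $c'=0$ and $W_2=0$.
\end{teo}

By Prokhorov's theorem, Hypothesis \ref{hyp3} is necessary for the conclusion. So, for stationary and asymptotically independent coefficients, the identification of the limit requires no assumption beyond tightness. The noises $W_1$ and $W_2$ are constructed from the limiting solutions, and need not be limits of the coefficients.

As in \cite{bjq}, the drift is added at the end by a continuity argument, and the work lies in the linear problem. We show that the solution operators converge to a continuous flow of positive operators which has independent increments and is local in space. Theorem \ref{char} then states that every such flow solves a linear It\^o equation. There are three steps. Continuity and independence of the increments force all moments to be finite. Locality makes the mean a heat semigroup and the fluctuation an orthogonal martingale measure, whose covariance is the spatial quadratic variation of the solution. Finally, the ratio of two solutions is continuous and has bounded variation, so it has no quadratic variation. All solutions are therefore driven by the same multiplicative noise. This noise does not depend on the past, and so it is white.

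Let us compare with earlier work. Hairer and Pardoux \cite{hp} treat Gaussian inputs mollified at the parabolic scale, and Gu and Tsai \cite{gt} give a probabilistic proof for the linear equation. Hairer and Shen \cite{hs} and Chandra and Shen \cite{cs} allow rescaled non-Gaussian inputs, under moment and quantitative mixing conditions. Parekh \cite{parekh} treats polymers in bounded environments of finite range, in a weaker topology. Two characterisations of the limit are in common use. The martingale problem of \cite{bg} prescribes the drift and the bracket. The characterisation by moments, introduced by Tsai \cite{tsai} in dimension two and used in dimension one in \cite{parekh}, prescribes exact moment formulas. Theorem \ref{char} prescribes neither, and to our knowledge it is the first characterisation of this equation with that property. Its models are the classical theorem on continuous processes with asymptotically independent increments \cite[Section 19]{bill}, and the representation of regular stochastic flows and semigroups by stochastic equations \cite{bax,kunita,skor}. The latter results assume a regularity that white noise does not allow.

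We also state what is not proved here. We do not verify tightness for particular inputs, and we do not compute the parameters. The papers \cite{hp,cs,hs} do both in their settings, and \cite{hp,cs} allow a nonlinear coefficient in front of the noise, which we do not. We use periodic boundary conditions. The Kac--Stroock processes of \cite{bjq} are not stationary and are not covered.

Section \ref{prel} collects the basic facts on flows, and Section \ref{local} contains the characterisation. Theorem \ref{main} is proved in Section \ref{general} and applied to the KPZ equation and the Donsker kernels in Section \ref{examples}. The Appendix proves a deterministic lemma and discusses the hypotheses.

\section{Preliminaries}\label{prel}

We write $\C=\C(\T)$, with supremum norm $\|\cdot\|$, and $\la f,\phi\ra=\int_\T f\phi\,dx$. The total variation of $f$ on $\T$ is $\TV(f)$, and $[M,N]$ is the bracket of two martingales. Set
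$$e_k(x)=e^{2\pi ikx},\qquad \chi_y(x)=1-\cos2\pi(x-y).$$
Linear maps are extended to complex functions. A positive operator $S$ on $\C$ satisfies $|Sf|\le\|f\|\,S1$, so $\|S\|=\|S1\|$. The letter $K$ denotes a constant which may change from line to line.

When $b=0$, the solution of (\ref{approx}) started from $f$ at time $s$ has the form $S^n_{s,t}f+X^n_{s,t}$, where $S^n_{s,t}$ is a positive operator. Omitting the index $n$, we have
\begin{equation}\label{comp}
S_{s,t}=S_{r,t}S_{s,r},\qquad X_{s,t}=S_{r,t}X_{s,r}+X_{r,t},\qquad s\le r\le t.
\end{equation}
We shall use the comparison principle: a solution of the homogeneous equation on $[0,\tau]\times I$ which is nonnegative on the parabolic boundary is nonnegative. The following deterministic lemma is proved in the Appendix.

\begin{lema}\label{sturm}
For $z=(t,x)$, put $u^f(z)=S^n_{0,t}f(x)$. For every smooth real $f$:
\begin{itemize}
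\item[(i)] $\TV(S^n_{0,t}f/S^n_{0,t}1)\le\TV(f)$ for all $t$.
\item[(ii)] There is an absolute constant $K$ such that, for all $z$ and $z'$,
$$|u^f(z)-u^f(z')|\le K\|f\|_{\C^2}\big(|u^1(z)-u^1(z')|+|u^{e_1}(z)-u^{e_1}(z')|\big).$$
\end{itemize}
\end{lema}

A \emph{flow} is a family of random positive operators $S_{s,t}$ on $\C$ and random elements $X_{s,t}$ of $\C$, indexed by $s\in\Q_+$ and $t\in[s,\infty)$, with the following properties.
\begin{itemize}
\item[(F1)] Almost surely, $S_{s,s}$ is the identity, $X_{s,s}=0$, the maps $t\mapsto S_{s,t}f$ and $t\mapsto X_{s,t}$ are continuous in $\C$, and (\ref{comp}) holds for rational $r$.
\item[(F2)] The process $(S_{s,s+t},X_{s,s+t})_{t\geq0}$ is independent of $\tf_s=\sigma(S_{r,t},X_{r,t}:r\le t\le s)$. Its law does not depend on $s$ and is invariant under rotations of $\T$.
\end{itemize}
Rational starting times are used only for convenience. We measure the distance of a flow from the identity by
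$$\omega(s,t)=\sup_{s\le r\le t}\max\big\{\|S_{s,r}1-1\|,\ \|S_{s,r}e_1-e_1\|,\ \|X_{s,r}\|\big\},$$
and we define $\omega_n$ in the same way from $(S^n,X^n)$. The next three estimates use only positivity and (\ref{comp}), so they also hold for $\omega_n$.

First, we use Korovkin's argument \cite{kor}. Given $f\in\C$ and $\ep>0$, there is $K$ such that $|f-f(x)|\le\ep+K\chi_x$ for all $x$. Hence
\begin{equation}\label{kor}
\|S_{s,t}\chi_y-\chi_y\|\le2\omega(s,t),\qquad \|S_{s,t}f-f\|\le\ep+K_{f,\ep}\,\omega(s,t).
\end{equation}
Next, let $s\le r\le r'\le t$. From $S_{s,r'}f-f=S_{r,r'}(S_{s,r}f-f)+(S_{r,r'}f-f)$ and the analogous identity for $X$, we get
\begin{equation}\label{sub}
1+\omega(s,t)\le(1+\omega(s,r))(1+\omega(r,t)).
\end{equation}
If $\omega(s,t)\le\frac12$, then $\frac12S_{r,r'}1\le S_{r,r'}S_{s,r}1\le\frac32$, so $\|S_{r,r'}\|\le3$. The same identities now give
\begin{equation}\label{rev}
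\omega(r,t)\le4\,\omega(s,t)\qquad\text{whenever }\omega(s,t)\le\tfrac12.
\end{equation}

The following lemma adapts the usual proof that a L\'evy process with bounded jumps has all moments.

\begin{lema}\label{moments}
Every flow has the following properties, for all $p,k,\eta,t>0$.
\begin{itemize}
\item[(i)] $E\,\omega(0,t)^p<\infty$, and
$E\big[(1+\omega(0,\tau))^p\,;\ \omega(0,\tau)\geq\eta\big]=O(\tau^k)$ as $\tau\to0$.
\item[(ii)] Almost surely, $S_{s,r}1(x)>0$ for all $s\le r$ and all $x$.
\item[(iii)] Let $P_tf=E\,S_{0,t}f$. There are $\lambda_j\in\mathbb C$ and $c'\in\R$ such that, with $c=\lambda_0$,
$$P_te_j=e^{\lambda_jt}e_j\quad(j\in\mathbb Z),\qquad EX_{0,t}=c'\int_0^te^{cr}dr.$$
\end{itemize}
\end{lema}

\begin{proof}
Put $\ell=\log(1+\omega)$ and $p_\tau(\lambda)=P(\ell(0,\tau)>\lambda)$. Fix $\delta\in(0,1]$. By continuity, there is $\tau_0>0$ such that $\omega(0,\tau_0)\le\delta/4$ with probability at least $\frac12$. On this event, (\ref{rev}) gives $\ell(j\tau,(j+1)\tau)\le\delta$ for $0\le j<\lfloor\tau_0/\tau\rfloor$ and rational $\tau$. These variables are independent and identically distributed. Therefore $(1-p_\tau(\delta))^{\lfloor\tau_0/\tau\rfloor}\geq\frac12$, and $p_\tau(\delta)\le K_\delta\tau$.

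Let $\sigma_m$ be the first point of $m^{-1}\N$ at which $\ell(0,\cdot)>\delta$, and let $\lambda\geq0$. Suppose that $\ell(0,\tau)>\lambda+2\delta$. For all large $m$, continuity gives $\sigma_m\le\tau$ and $\ell(0,\sigma_m)\le2\delta$, and then $\ell(\sigma_m,\sigma_m+\tau)>\lambda$ by (\ref{sub}). By (F2) and Fatou's lemma, $p_\tau(\lambda+2\delta)\le p_\tau(\delta)p_\tau(\lambda)$. Thus
$$p_\tau(2j\delta)\le(K_\delta\tau)^j,\qquad j\geq1.$$
With $\delta=1$, this gives $Ee^{p\ell(0,\tau)}<\infty$ for small $\tau$, hence for every $\tau$ by (\ref{sub}) and independence. With $\delta$ small, it gives $P(\omega(0,\tau)\geq\eta)=O(\tau^j)$ for every $j$. The Cauchy--Schwarz inequality completes (i).

Divide $[s,s+N]$ into $m$ equal intervals. By (i), with probability tending to one as $m\to\infty$, we have $\omega\le\frac12$ on each of them. Then $S_{s,r}1\geq2^{-m}$ for $r\le s+N$. This proves (ii).

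By (F1), (F2) and (i), $P_t$ is a strongly continuous semigroup commuting with rotations. Also, $m(t)=EX_{0,t}(x)$ is continuous, does not depend on $x$, and satisfies $m(s+t)=e^{ct}m(s)+m(t)$. These facts give (iii).
\end{proof}

\section{Characterisation of local flows}\label{local}

We call a flow \emph{local} if it has the three properties below.
\begin{itemize}
\item[(L1)] If $\chi\in\C$ vanishes near $0$, then $E\,S_{0,\tau}\chi(0)=o(\tau)$ as $\tau\to0$.
\item[(L2)] If $\phi$ and $\psi$ are smooth and have disjoint supports, then
$$\Cov\big(\la S_{0,\tau}f+\kappa X_{0,\tau},\phi\ra,\ \la S_{0,\tau}g+\kappa'X_{0,\tau},\psi\ra\big)=o(\tau),$$
uniformly over $\|f\|,\|g\|,|\kappa|,|\kappa'|\le1$.
\item[(L3)] For smooth $f$ and $t\geq0$, almost surely $\TV(S_{0,t}f/S_{0,t}1)\le\TV(f)$.
\end{itemize}
The expressions make sense by Lemma \ref{moments}. From now on, martingales refer to the usual augmentation of $(\tf_t)$.

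\begin{teo}\label{char}
Let $(S,X)$ be a local flow. There are parameters $(D,v,c,c',\Sigma)$ and white noises $W_1,W_2$ as in (\ref{limit}), defined on the same filtered space, with the following property. Put $A=D\partial_x^2+v\partial_x+c$. For every $s\in\Q_+$, $\kappa\in\R$ and $\tf_s$-measurable $f\in\C$, the process $u_t=S_{s,t}f+\kappa X_{s,t}$ is the It\^o solution of
$$\frac{\partial u}{\partial t}=Au+u\dot W_1+\kappa(c'+\dot W_2),\qquad u_s=f.$$
\end{teo}

We begin with the mean.

\begin{lema}\label{mean}
There are $D\geq0$ and $v\in\R$ such that $\lambda_k=-4\pi^2Dk^2+2\pi ivk+c$. Thus $P_t=e^{tA}$.
\end{lema}

\begin{proof}
Let $\Lambda_\tau f=\tau^{-1}(P_\tau f(0)-f(0))$. By Lemma \ref{moments} (iii), $\Lambda_\tau f$ converges as $\tau\to0$ when $f$ is a trigonometric polynomial of degree at most one. Such an $f$ is determined by $f(0)$, $f'(0)$ and $f''(0)$, so the limit has the form $Df''(0)+vf'(0)+cf(0)$. Taking $f=\chi_0$ shows that $D\geq0$.

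For a general smooth $f$, let $p$ be the polynomial of this kind which agrees with $f$ to second order at $0$. For every $\ep>0$ we have $|f-p|\le\ep\chi_0+\chi$, with some $\chi\geq0$ vanishing near $0$. Positivity and (L1) give $\limsup_{\tau\to0}|\Lambda_\tau(f-p)|\le K\ep$. Hence $\Lambda_\tau f\to Af(0)$, and we take $f=e_k$.
\end{proof}

Fix $s\in\Q_+$. By a \emph{solution} we mean a process $u_t=S_{s,t}f+\kappa X_{s,t}$ with deterministic $f$ and $\kappa$. For smooth $\phi$, set
\begin{equation}\label{mart}
M^u_t(\phi)=\la u_t,\phi\ra-\la f,\phi\ra-\int_s^t\big(\la u_r,A^*\phi\ra+\kappa c'\la1,\phi\ra\big)\,dr .
\end{equation}
For rational $t\geq s$ we have $E[u_{t+h}\,|\,\tf_t]=e^{hA}u_t+\kappa c'\int_0^he^{cr}dr$. Together with continuity and Lemma \ref{moments} (i), this shows that $M^u(\phi)$ is a continuous martingale with all moments.

Fix a smooth even probability density $\rho$ supported in $[-1,1]$, and put $\rho_\ep=\ep^{-1}\rho(\cdot/\ep)$ for $\ep<\frac14$.

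\begin{prop}\label{measure}
Each $M^u$ extends to a continuous orthogonal martingale measure in the sense of \cite{walsh}. For any two solutions $u$ and $w$, there is a random signed measure $\nu[u,w]$, bilinear and symmetric in $(u,w)$, such that
$$[M^u(\phi),M^w(\psi)]_t=\int_{[s,t]\times\T}\phi\psi\,d\nu[u,w].$$
\end{prop}

\begin{proof}
Write $M=M^u$ and $M'=M^w$.

\emph{Step 1: if $\phi$ and $\psi$ have disjoint supports, then $[M(\phi),M'(\psi)]=0$.}
Consider a rational interval $[t,t+\tau]$ in a bounded range of times. The increment $\Delta$ of $M(\phi)$ over it differs from $\la u_{t+\tau},\phi\ra-E[\la u_{t+\tau},\phi\ra\,|\,\tf_t]$ by $O(\tau)$ in $L^2$. The same holds for the increment $\Delta'$ of $M'(\psi)$. By (F2) and (L2), the conditional covariance of $\la u_{t+\tau},\phi\ra$ and $\la w_{t+\tau},\psi\ra$ is bounded by $o(\tau)(1+\|u_t\|)(1+\|w_t\|)$. Hence
$$E\big|E[\Delta\Delta'\,|\,\tf_t]\big|\le o(\tau)+K\tau\big(\|\Delta\|_{L^2}+\|\Delta'\|_{L^2}\big).$$
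Sum over a uniform partition of a fixed rational interval. The sums of $\|\Delta\|_{L^2}^2$ and $\|\Delta'\|_{L^2}^2$ stay bounded, so the total tends to zero with $\tau$. Thus $M(\phi)M'(\psi)$ is a martingale.

\emph{Step 2: $q_t(k)=E|M_t(e_k)|^2$ does not depend on $k$.}
The bilinear form $E[M_t(\phi)M_t(\psi)]$ is bounded by $K\|\phi\|_{\C^2}\|\psi\|_{\C^2}$, so it defines a distribution on $\T^2$. By Step 1, this distribution is supported on the diagonal. Its image under $(x,y)\mapsto x-y$ is supported at $0$ and has Fourier coefficients $q_t(k)$. Therefore $q_t$ is a polynomial in $k$.

For $k\neq0$, the process $Y_r=\la u_r,e_k\ra$ satisfies $dY_r=\lambda_{-k}Y_r\,dr+dM_r(e_k)$. It follows that
$$E|Y_r|^2\geq\int_s^re^{2(c-4\pi^2Dk^2)(r-r')}\,dq_{r'}(k),$$
and hence
$$\int_s^{t+1}E|Y_r|^2dr\geq q_t(k)\int_0^1e^{2(c-4\pi^2Dk^2)h}dh\geq\frac{q_t(k)}{K(1+k^2)}.$$
The left side is summable in $k$, by Parseval's identity and Lemma \ref{moments} (i). So the nonnegative polynomial $q_t$ is constant.

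\emph{Step 3: $E\,M_t(\phi)^2\le K\|\phi\|^2$.}
Put $M^\ep_t(x)=M_t(\rho_\ep(\cdot-x))$. By Step 2 and Parseval's identity,
$$\int_\T E\,M_t^\ep(x)^2\,dx=q_t\,\ep^{-1}\|\rho\|_{L^2}^2 .$$
By Step 1, $M^\ep_t(x)$ and $M^\ep_t(y)$ are uncorrelated when $|x-y|>2\ep$. Since $M_t(\rho_\ep*\phi)=\int\phi(x)M^\ep_t(x)\,dx$, we obtain
$$E\,M_t(\rho_\ep*\phi)^2\le4\ep\|\phi\|^2\int_\T E\,M^\ep_t(x)^2\,dx=4q_t\|\rho\|_{L^2}^2\|\phi\|^2.$$
Now let $\ep\to0$.

\emph{Step 4: $[M(\phi),M'(\psi)]=[M(\phi\psi),M'(1)]$.}
Let $\zeta_1,\dots,\zeta_{3m}$ be a smooth partition of unity whose supports have diameter at most $1/m$ and meet only for cyclically consecutive indices. Choose $x_i$ in the support of $\zeta_i$. Grouping the indices modulo $3$ and using Steps 1 and 3, we get $\sum_iE\,M_t(\zeta_i)^2\le K$, and the same for $M'$. By Step 3, replacing each $g\in\{\phi,\psi,\phi\psi\}$ by $\sum_ig(x_i)\zeta_i$ changes both brackets by $o(1)$ in $L^1$. After this replacement, their difference is
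$$\sum_{i,j}\phi(x_i)\big(\psi(x_j)-\psi(x_i)\big)\,[M(\zeta_i),M'(\zeta_j)]_t .$$
Only equal or consecutive indices contribute, so this is $O(1/m)$ in $L^1$. The identity follows.

For smooth $\phi>0$, the process $[M(\phi),M(1)]=[M(\sqrt\phi),M(\sqrt\phi)]$ is continuous and increasing. The Riesz theorem, applied on a countable dense family of test functions, gives a positive measure $\nu[u,u]$. The isometry $E\,M_t(\phi)^2=E\int_{[s,t]\times\T}\phi^2d\nu[u,u]$ then extends $M$ to an orthogonal martingale measure. By Step 4, $[M(\phi),M'(\psi)]$ is symmetric in $(\phi,\psi)$, so polarisation gives $\nu[u,w]$.
\end{proof}

We abbreviate $\nu[u]=\nu[u,u]$. The next lemma recovers this measure from the spatial roughness of $u$. For equations driven by white noise, identities of this type are known \cite{pt}.

\begin{lema}\label{energy}
Let $u$ be a solution and $u^\ep=\rho_\ep*u$. For $t>s$ and smooth $\phi$,
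$$2D\,\ep\int_s^t\!\!\int_\T\phi\,(\partial_xu^\ep)^2\,dx\,dr\longrightarrow\|\rho\|_{L^2}^2\int_{[s,t]\times\T}\phi\,d\nu[u]$$
in probability as $\ep\to0$. In particular, $M^u=0$ if $D=0$.
\end{lema}

\begin{proof}
Apply It\^o's formula to $u^\ep_r(x)^2$, multiply by $\phi(x)$ and integrate by parts. This gives
\begin{align*}
2D\int_s^t\!\!\int_\T\phi(\partial_xu^\ep)^2={}&\int_{[s,t]\times\T}\phi*(\rho_\ep^2)\,d\nu[u]+2\int_{[s,t]\times\T}\rho_\ep*(\phi u^\ep)\,dM^u\\
&+\la(u^\ep_s)^2-(u^\ep_t)^2,\phi\ra\\
&+\int_s^t\!\!\int_\T\big((D\phi''-v\phi'+2c\phi)(u^\ep)^2+2\kappa c'\phi u^\ep\big).
\end{align*}
Since $\|u^\ep_r\|\le\|u_r\|$, all terms on the right except the first are bounded in probability. Moreover, $\ep\,\phi*(\rho_\ep^2)\to\|\rho\|_{L^2}^2\phi$ uniformly. Multiply by $\ep$ to conclude.
\end{proof}

For a continuous adapted field $H$, let $H\cdot M$ denote the (local) martingale measure $H\,dM$. The following proposition is the central step.

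\begin{prop}\label{ratio}
Let $u_t=S_{s,t}1$ and $w_t=S_{s,t}f$, with $f$ smooth. Then $M^w=(w/u)\cdot M^u$.
\end{prop}

\begin{proof}
We may assume that $D>0$. The ratio $R=w/u$ is jointly continuous. By (L3), (F2) and lower semicontinuity, almost surely $\TV(R_t)\le\TV(f)$ for all $t$. Let $O_\ep(t,x)$ be the oscillation of $R_t$ on $[x-\ep,x+\ep]$. Then $\int O_\ep(t,x)\,dx\le2\ep\,\TV(f)$. Now
$$\partial_xw^\ep_t(x)-R_t(x)\,\partial_xu^\ep_t(x)=\int\rho_\ep'(x-y)\big(R_t(y)-R_t(x)\big)u_t(y)\,dy,$$
and the right side is bounded by $K\ep^{-1}\|u_t\|\,O_\ep(t,x)$. Therefore
\begin{equation}\label{noqv}
\ep\int_\T\big(\partial_xw_t^\ep-R_t\,\partial_xu_t^\ep\big)^2dx\le K\|u_t\|^2\,\TV(f)\,\sup_xO_\ep(t,x).
\end{equation}
By continuity of $R$, this tends to zero, locally uniformly in $t$.

By Lemma \ref{energy}, there is a sequence $\ep\to0$ along which, almost surely, the measures $2D\ep\|\rho\|_{L^2}^{-2}(\partial_xu^\ep)^2dx\,dt$ converge weakly to $\nu[u]$ on bounded time intervals, and likewise for $w$. Since $R$ is continuous, (\ref{noqv}) yields $\nu[w]=R^2\nu[u]$. Applying this to $f+1$ gives $\nu[w+u]=(R+1)^2\nu[u]$, and so $\nu[w,u]=R\,\nu[u]$. The covariance measure of $M^w-R\cdot M^u$ is thus
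$$\nu[w]-2R\,\nu[w,u]+R^2\nu[u]=0. \qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
Write $M^{s,f}$ and $N^s$ for the processes (\ref{mart}) associated with $S_{s,\cdot}f$ and $X_{s,\cdot}$. On $[s,\infty)\times\T$, define
$$W^s_1=(S_{s,\cdot}1)^{-1}\cdot M^{s,1},\qquad W^s_2=N^s-X_{s,\cdot}\cdot W^s_1 .$$
Proposition \ref{ratio} says that
\begin{equation}\label{same}
M^{s,f}=(S_{s,\cdot}f)\cdot W^s_1
\end{equation}
for smooth deterministic $f$. This extends to every $\tf_s$-measurable $f\in\C$. Indeed, approximate $f$ uniformly by $\tf_s$-measurable variables taking finitely many smooth values. The left side converges by (\ref{mart}), and the right side by dominated convergence for stochastic integrals.

Take $f=S_{0,s}1$ in (\ref{same}). By (\ref{comp}), the increments of $M^{0,1}$ after time $s$ are those of $(S_{0,\cdot}1)\cdot W_1^s$. Hence $W^0_1$ and $W^s_1$ have the same increments after $s$. Next take $f=X_{0,s}$. Since $X_{0,t}=X_{s,t}+S_{s,t}X_{0,s}$, the increments of $N^0$ after $s$ are those of
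$$N^s+(S_{s,\cdot}X_{0,s})\cdot W^s_1=W_2^s+X_{0,\cdot}\cdot W^s_1 .$$
So $W^0_2$ and $W^s_2$ also have the same increments after $s$. Put $W_i=W^0_i$.

By Proposition \ref{measure}, there are random measures $\Gamma_{ij}$ with
$$[W_i(\phi),W_j(\psi)]_t=\int_{[0,t]\times\T}\phi\psi\,d\Gamma_{ij}.$$
We have just seen that the part of $\Gamma_{ij}$ after a rational time $s$ is constructed from $(S_{s,s+t}1,X_{s,s+t})_{t\geq0}$ alone. The construction is the same for every $s$ and commutes with rotations. By (F2), the process $t\mapsto\int_{[0,t]\times\T}\phi\,d\Gamma_{ij}$ has stationary independent increments. It is continuous and of finite variation, so it is deterministic and linear in $t$. Rotation invariance now gives $\Gamma_{ij}=\Sigma_{ij}\,dt\,dx$.

By L\'evy's theorem, $W_1$ and $W_2$ are jointly Gaussian white noises with covariance $\Sigma$. By Lemma \ref{energy}, $\Sigma=0$ if $D=0$. Finally, (\ref{mart}), (\ref{same}) and the definition of $W_2^s$ are the weak formulation of the asserted equation.
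\end{proof}

\section{Proof of the general result}\label{general}

In this section Hypotheses \ref{hyp1}--\ref{hyp3} are in force. For $s\geq0$, let $s_n$ be the smallest multiple of $\ep_n$ which is at least $s$.

\begin{prop}\label{tight}
For every $f\in\C$ and $T>0$, the laws of $S^n_{0,\cdot}f$ and $X^n_{0,\cdot}$ are tight in $\C([0,T]\times\T)$. Every subsequence has a further subsequence along which the processes $(S^n_{s_n,s_n+\cdot}f,\ X^n_{s_n,s_n+\cdot})$, $s\in\Q_+$, $f\in\C$, converge jointly in law to those of a flow.
\end{prop}

\begin{proof}
Let $\mathcal T$ be the linear space of those $f$ for which $S^n_{0,\cdot}f$ is tight on $[0,T_0]\times\T$. By Hypothesis \ref{hyp3}, $X^n_{0,\cdot}$ is tight and $u_0\in\mathcal T$. Any $y\in\T$ is a limit of multiples $y_n$ of $\ep_n'$. By Hypothesis \ref{hyp1}, the solutions $S^n_{0,\cdot}(u_0(\cdot+y_n))$ are tight.

A suitable average of finitely many translates of $u_0$ is uniformly close to $\hat u_0(0)\neq0$. Positivity therefore shows that $\sup_{t\le T_0}\|S^n_{0,t}\|$ is bounded in probability. By the Arzel\`a--Ascoli criterion, $\mathcal T$ is then closed and contains all translates of $u_0$. So it contains $u_0*e_k=\hat u_0(k)e_k$, and in particular $1$ and $e_1$. By Lemma \ref{sturm} (ii), it contains every smooth function, and hence all of $\C$.

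Suppose that tightness holds on $[0,T]$, with $T\geq T_0$, and let $r=T-T_0/2$. With high probability, $S^n_{0,r_n}f$ and $X^n_{0,r_n}$ lie in a fixed compact subset of $\C$. Cover this set by finitely many small balls, and use (\ref{comp}) and stationarity. This gives tightness on $[0,T+T_0/2]$, and by induction on every bounded interval.

A diagonal argument gives joint convergence for rational $s$ and for $f$ in a countable dense subspace over $\Q$. The bound $|Sf|\le\|f\|\,S1$ extends the limit operators, and the convergence, to all $f$. In a Skorokhod representation the operators converge strongly, locally uniformly in time, so (F1) passes to the limit. The invariance properties in (F2) follow from Hypothesis \ref{hyp1}. By Hypothesis \ref{hyp2}, the process started at $s$ is independent of the variables $S_{r,t}$, $X_{r,t}$ with $r\le t<s$. Continuity in $t$ includes $t=s$.
\end{proof}

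\begin{prop}\label{islocal}
Every flow obtained in Proposition \ref{tight} is local.
\end{prop}

\begin{proof}
Property (L3) follows from Lemma \ref{sturm} (i), Lemma \ref{moments} (ii) and the lower semicontinuity of the total variation. Below, $\omega=\omega(0,\tau)$ and $\omega_n=\omega_n(0,\tau)$.

\emph{Proof of (L1).} We may assume that $0\le\chi\le1$ and that $\chi=0$ on $[-2\delta,2\delta]$, with $\delta<\frac18$. Put $\gamma=\chi_0(\delta)>0$, so that $\chi\le\gamma^{-1}\chi_{\pm\delta}$. If $\omega_n\le\gamma/4$, then (\ref{kor}) gives, for $t\le\tau$,
$$S^n_{0,t}\chi(\pm\delta)\le2\gamma^{-1}\omega_n,\qquad S^n_{0,t}\chi_0(\pm\delta)\geq\gamma/2 .$$
The comparison principle on $[0,\tau]\times[-\delta,\delta]$ yields
$$S^n_{0,\tau}\chi(0)\le4\gamma^{-2}\,\omega_n\,S^n_{0,\tau}\chi_0(0).$$
The same inequality holds for the limit flow on $\{\omega<\gamma/4\}$. Therefore, for $\eta<\gamma/4$,
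$$E\,S_{0,\tau}\chi(0)\le4\gamma^{-2}\eta\,P_\tau\chi_0(0)+E[1+\omega\,;\ \omega\geq\eta].$$
By Lemma \ref{moments}, $P_\tau\chi_0(0)=O(\tau)$ and the last term is $o(\tau)$. Since $\eta$ is arbitrary, (L1) follows. By positivity and rotation invariance, for any $\chi\geq0$ we also have $E\,S_{0,\tau}\chi(x)=o(\tau)$ uniformly on compact sets disjoint from the support of $\chi$.

\emph{Proof of (L2).} Using a partition of unity, we may assume that $\phi$ and $\psi$ are supported in the interiors of disjoint closed arcs $I$ and $J$. Choose $\chi\in\C$, with $0\le\chi\le1$, equal to $1$ on $\partial I$ and vanishing near the support of $\phi$. Let $u_n=S^n_{0,\cdot}f+\kappa X^n_{0,\cdot}$. Let $\tilde u_n$ solve the same equation on $[0,\tau]\times I$, with initial condition $(1-\chi)f$ and zero boundary values.

By (\ref{kor}), there is $\eta\in(0,1)$, depending only on $\chi$, such that on $\{\omega_n\le\eta\}$ we have $|u_n|\le3$, and $S^n_{0,t}\chi\geq\frac12$ on $\partial I$, for all $t\le\tau$. On this event the comparison principle gives
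$$|u_n-\tilde u_n|\le6\,S^n_{0,\cdot}\chi\qquad\text{on }[0,\tau]\times I.$$
Put $Y_n=\la u_n(\tau),\phi\ra$, and let $\tilde Y_n$ be $\la\tilde u_n(\tau),\phi\ra$ truncated at the levels $\pm3\|\phi\|$. Then $\tilde Y_n$ is bounded and depends only on the coefficients in $[0,\tau]\times I$. Moreover,
$$|Y_n-\tilde Y_n|\le6\la S^n_{0,\tau}\chi,|\phi|\ra\qquad\text{on }\{\omega_n\le\eta\}.$$
Define $Z_n$ and $\tilde Z_n$ in the same way from $g,\kappa',\psi$ and $J$.

Pass to a subsequence along which these four variables converge in law, jointly with the flow, to $Y,\tilde Y,Z,\tilde Z$. By Hypothesis \ref{hyp2}, $\tilde Y$ and $\tilde Z$ are independent. All four limits are bounded by $K(1+\omega)$, and the last inequality persists on $\{\omega<\eta\}$. By (L1) and Lemma \ref{moments} (i),
$$E\big[|Y-\tilde Y|(1+\omega)\big]\le K\,E\la S_{0,\tau}\chi,|\phi|\ra+K\,E\big[(1+\omega)^2;\ \omega\geq\eta\big]=o(\tau).$$
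The same holds for $Z$, and the bounds do not depend on $f,g,\kappa,\kappa'$. Hence
$$\Cov(Y,Z)=\Cov(Y-\tilde Y,Z)+\Cov(\tilde Y,Z-\tilde Z)=o(\tau)$$
with the required uniformity.
\end{proof}

Together with Theorem \ref{char}, this settles the case $b=0$. To add the drift, we need continuity in the starting time. For $t\le s$, let $S^n_{s,t}$ be the identity and $X^n_{s,t}=0$.

\begin{prop}\label{twopar}
Along a convergent subsequence as in Proposition \ref{tight}, the fields $S^n_{s,t}f(x)$ and $X^n_{s,t}(x)$ are tight in $\C([0,T]^2\times\T)$, for all $f\in\C$ and $T>0$.
\end{prop}

\begin{proof}
Let $\Omega_n(\tau)=\sup_{s\le T}\omega_n(s,s+\tau)$. For large $n$, each interval $[s,s+\tau]$ with $s\le T$ is contained in one of the intervals $[(j\tau)_n,(j\tau)_n+3\tau]$, $0\le j\le T/\tau$. By (\ref{rev}) and stationarity, for $\delta\le\frac12$,
$$\limsup_nP(\Omega_n(\tau)>4\delta)\le(T/\tau+1)\,P(\omega(0,3\tau)\geq\delta).$$
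By Lemma \ref{moments} (i), the right side tends to zero with $\tau$. In particular,
$$K_n=\sup_{s,t\le T}\|S^n_{s,t}\|\le(1+\Omega_n(\tau))^{T/\tau+1}$$
is bounded in probability. For $s\le s'\le s+\tau$, (\ref{comp}) and (\ref{kor}) give
$$\|S^n_{s,t}f-S^n_{s',t}f\|+\|X^n_{s,t}-X^n_{s',t}\|\le K_n\big(\ep+(K_{f,\ep}+1)\,\Omega_n(\tau)\big).$$
This is equicontinuity in $s$. Tightness at the finitely many starting times $(j\tau)_n$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{tight}--\ref{twopar} and the Skorokhod representation, we may assume the following along a subsequence. Almost surely, $S^n_{s,t}f\to S_{s,t}f$ and $X^n_{s,t}\to X_{s,t}$ for all $f$, locally uniformly in $(s,t)$. The limit is continuous in $(s,t)$, and for rational $s$ it is a local flow. Let the parameters and the noises be given by Theorem \ref{char}.

The solution of (\ref{approx}) started from $f$ satisfies
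$$U_n(t)=S^n_{0,t}f+X^n_{0,t}+\int_0^tS^n_{s,t}\,b(U_n(s))\,ds .$$
Let $U$ be the continuous adapted solution of the same equation with $(S,X)$ in place of $(S^n,X^n)$; it exists by Picard iteration. The operator norms are bounded on $[0,T]^2$, and $\{b(U(s)):s\le T\}$ is compact in $\C$. Gronwall's lemma therefore gives $U_n\to U$ uniformly on $[0,T]\times\T$, almost surely, for all $f$ and $b$.

It remains to identify $U$. The Riemann sums
$$U^m(t)=S_{0,t}f+X_{0,t}+\frac1m\sum_{0\le j\le mt}S_{j/m,t}\,b(U(j/m))$$
converge uniformly to $U$. Applying Theorem \ref{char} to each term, we get
\begin{align*}
\la U^m(t),\phi\ra={}&\la f,\phi\ra+\int_0^t\big(\la U^m(s),A^*\phi\ra+c'\la1,\phi\ra\big)ds+\frac1m\sum_{0\le j\le mt}\la b(U(j/m)),\phi\ra\\
&+\int_{[0,t]\times\T}\phi\,U^m\,dW_1+\int_{[0,t]\times\T}\phi\,dW_2 .
\end{align*}
As $m\to\infty$, this becomes the weak form of (\ref{limit}). If $\theta_n=0$, then $X=0$, so $c'=0$ and $W_2=0$.

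Finally, suppose that the two sequences in Hypothesis \ref{hyp3} converge in law, with limits $U$ and $U^0$. For $t\le T_0$,
$$E\,\widehat{U(t)}(k)-E\,\widehat{U^0(t)}(k)=e^{\lambda_kt}\,\hat u_0(k).$$
The cases $k=0,1$ determine $c$, $D$ and $v$, and then $E\,U^0$ determines $c'$. The covariance measure of the martingale part of $U$ has the continuous density $\Sigma_{11}U^2+2\Sigma_{12}U+\Sigma_{22}$. Its value at time zero determines $\Sigma$, because $u_0$ is not constant. So all subsequences give the same parameters, and the whole sequence converges.
\end{proof}

\section{Convergence in law for the KPZ equation and the Donsker kernels}\label{examples}

We first record the consequence for interface growth. Let $H_n$ solve
$$\frac{\partial H_n}{\partial t}=\frac{\partial^2H_n}{\partial x^2}+\Big(\frac{\partial H_n}{\partial x}\Big)^2+V_n,\qquad H_n(0)=h,$$
in the sense that $e^{H_n}$ solves (\ref{approx}) with $a_n=1$ and $v_n=\theta_n=b=0$.

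\begin{coro}\label{kpz}
Let $V_n$ satisfy Hypotheses \ref{hyp1} and \ref{hyp2}. Suppose that $H_n$ converges in law in $\C([0,T_0]\times\T)$ for one $T_0>0$ and one $h\in\C$ with $\int_\T e^{h(x)-2\pi ix}dx\neq0$. Then there are $D,\beta\geq0$ and $v,c\in\R$, with $\beta=0$ if $D=0$, such that, for every $h\in\C$ and every $T>0$, $H_n$ converges in law in $\C([0,T]\times\T)$ to $\log U$. Here $\dot W$ is a standard space-time white noise and
\begin{equation}\label{she}
\frac{\partial U}{\partial t}=D\frac{\partial^2U}{\partial x^2}+v\frac{\partial U}{\partial x}+cU+\beta U\dot W,\qquad U(0)=e^h .
\end{equation}
Thus the limit is either deterministic or the Hopf--Cole solution of a KPZ equation.
\end{coro}

\begin{proof}
Apply Theorem \ref{main} to $e^{H_n}$. The limit is strictly positive by Lemma \ref{moments} (ii), so the convergence passes to the logarithms.
\end{proof}

Next, consider the Donsker kernels of \cite{bjq}, now used as potentials and with arbitrary cells. Let $\ep_n,\ep_n'\to0$, with $1/\ep_n'\in\N$, and for $t\geq0$ and $x\in[0,1)$ set
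$$V_n(t,x)=\sum_{k=(k^1,k^2)\in\N^2}Z_{n,k}\,{\bf 1}_{[k^1-1,k^1)\times[k^2-1,k^2)}(t/\ep_n,\,x/\ep_n').$$
For each $n$, the $Z_{n,k}$ are independent and identically distributed real variables. Their law may depend on $n$ in any way, so it includes any choice of normalisation and counterterm.

\begin{coro}
Take these potentials, with $a_n=1$ and $v_n=\theta_n=b=0$. Let $u_0\in\C$ satisfy $\hat u_0(0)\hat u_0(1)\neq0$. If the solutions started from $u_0$ converge in law in $\C([0,T_0]\times\T)$, then their limit solves the equation in (\ref{she}), with $v=0$ and initial condition $u_0$.
\end{coro}

\begin{proof}
Hypotheses \ref{hyp1} and \ref{hyp2} are immediate, so Theorem \ref{main} applies. The law of $V_n$, as a locally integrable function, is invariant under $x\mapsto-x$. Hence $\lambda_1=\lambda_{-1}$, which means $v=0$.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{sturm}]
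We omit the index $n$. If $V$ is approximated boundedly and almost everywhere by smooth functions, the solutions converge locally uniformly, by Duhamel's formula. Both assertions are stable under this limit, so we may assume that $V$ is smooth. Put $R^f=u^f/u^1$.

(i) The ratio solves $\partial_tR^f=a\,\partial_x^2R^f+\tilde v\,\partial_xR^f$, where $\tilde v=v+2a\,\partial_x\log u^1$. Its derivative $g=\partial_xR^f$ solves the Fokker--Planck equation $\partial_tg=\partial_x(a\,\partial_xg+\tilde vg)$, which does not increase the $L^1$ norm.

(ii) We use Sturm's theorem: the number of zeros of a nontrivial solution of a homogeneous linear parabolic equation on $\T$, with smooth coefficients, does not increase in time \cite{ang}. By continuity and symmetry, we may take $z=(t,x)$ and $z'=(t',x')$ distinct, with $0<t\le t'$. Define a signed measure on $\T$ by
$$\mu(f)=R^f(z)-R^f(z'),$$
so that $\mu(1)=0$. We have $\mu=S_{0,t}^*(\alpha\delta_x-m)$, where $\alpha=1/u^1(z)$ and $m=S_{t,t'}^*\delta_{x'}/u^1(z')$ is a positive measure with no mass at $x$.

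The measure $\alpha\delta_x-m$ is a weak limit of smooth functions with exactly two zeros, both simple. By Sturm's theorem for the adjoint equation, their images under $S_{0,t}^*$ have at most two zeros. The product of each image with a suitable real trigonometric polynomial, of degree at most one and of norm one, is therefore nonnegative. By compactness, there is such a polynomial $q$ with $q\mu\geq0$.

If $q$ has no zero, then $\mu$ has a constant sign, so $\mu=0$. Otherwise $q$ is a nonzero multiple of
$$q_0(y)=\cos2\pi h-\cos2\pi(y-y_0)=2\sin\pi(y-y_0+h)\,\sin\pi(y-y_0-h),$$
for some $y_0$ and some $h\in[0,\frac14]$. Since $q_0\mu$ has a constant sign and $\mu(1)=0$,
$$\int|q_0|\,d|\mu|=|\mu(q_0)|\le|\mu(e_1)|.$$
Let $p(y)=\alpha_0+\alpha_1\sin2\pi(y-y_0)$ agree with $f$ at $y_0\pm h$, or to first order at $y_0$ if $h=0$. Then $|\alpha_1|\le\|f'\|/4$. For $|y-y_0|\le\frac12$, the interpolation error satisfies
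$$|f(y)-p(y)|\le K\|f\|_{\C^2}\,|y-y_0+h|\,|y-y_0-h|\le K\|f\|_{\C^2}\,|q_0(y)|,$$
because $|y-y_0\pm h|\le\frac34$. In all cases, therefore,
\begin{equation}\label{cheb}
|R^f(z)-R^f(z')|\le K\|f\|_{\C^2}\,|R^{e_1}(z)-R^{e_1}(z')|.
\end{equation}
Finally, for any $g$ we have
$$u^g(z)-u^g(z')=u^1(z)\big(R^g(z)-R^g(z')\big)+R^g(z')\big(u^1(z)-u^1(z')\big)$$
and $|R^g|\le\|g\|$. Multiply (\ref{cheb}) by $u^1(z)$ and use this identity for $g=f$ and $g=e_1$. This proves (ii).
\end{proof}

\noindent{\bf Relation with known limits}

\medskip

\noindent All the equations (\ref{she}) occur in Theorem \ref{main}. For $\beta=0$, take constant coefficients, with $a_n=D+1/n$. For $\beta>0$, take the renormalised mollified white noise of \cite{hp}, with a compactly supported mollifier, and apply a linear change of time and a uniform rotation. So, when $\theta_n=0$ and $b=0$, the possible limits are exactly this four-parameter family.

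The condition $\hat u_0(1)\neq0$ cannot simply be dropped. If $a_n=1$, $v_n=n$ and $V_n=\theta_n=0$, the solutions started from $1$ are tight and those started from $\cos2\pi x$ are not. Asymptotic independence in space is also needed. If $V_n$ depends only on time and its integral converges to a Brownian motion $B$, then, with $a_n=1$ and $v_n=\theta_n=0$, the limit is $e^{B_t}e^{t\partial_x^2}f$.

The continuity of the limit is essential to the proof. In weaker topologies, lattice models with short correlations are known to converge to equations driven by L\'evy noise \cite{bl} and to sticky flows of kernels \cite{hw}. In our argument, continuity in time gives Lemma \ref{moments} and makes the noise Gaussian, while continuity in space makes the right side of (\ref{noqv}) vanish.

\begin{thebibliography}{99}

\bibitem{ang} S. Angenent, The zero set of a solution of a parabolic equation. \emph{J. Reine Angew. Math.} 390 (1988), 79--96.

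\bibitem{bjq} X. Bardina, M. Jolis and L. Quer-Sardanyons, Weak convergence for the stochastic heat equation driven by Gaussian white noise. arXiv:0907.2508.

\bibitem{bax} P. Baxendale, Brownian motions in the diffeomorphism group I. \emph{Compositio Math.} 53 (1984), 19--50.

\bibitem{bl} Q. Berger and H. Lacoin, The scaling limit of the directed polymer with power-law tail disorder. \emph{Comm. Math. Phys.} 386 (2021).

\bibitem{bg} L. Bertini and G. Giacomin, Stochastic Burgers and KPZ equations from particle systems. \emph{Comm. Math. Phys.} 183 (1997), 571--607.

\bibitem{bill} P. Billingsley, \emph{Convergence of Probability Measures}. Wiley, 1968.

\bibitem{cs} A. Chandra and H. Shen, Moment bounds for SPDEs with non-Gaussian fields and application to the Wong--Zakai problem. arXiv:1605.05683.

\bibitem{gt} Y. Gu and L.-C. Tsai, Another look into the Wong--Zakai theorem for stochastic heat equation. arXiv:1801.09164.

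\bibitem{hairer} M. Hairer, Renormalisation in the presence of variance blowup. arXiv:2401.10868.

\bibitem{hp} M. Hairer and \'E. Pardoux, A Wong--Zakai theorem for stochastic PDEs. \emph{J. Math. Soc. Japan} 67 (2015), 1551--1604.

\bibitem{hs} M. Hairer and H. Shen, A central limit theorem for the KPZ equation. arXiv:1507.01237.

\bibitem{hw} C. Howitt and J. Warren, Consistent families of Brownian motions and stochastic flows of kernels. \emph{Ann. Probab.} 37 (2009), 1237--1272.

\bibitem{kor} P. P. Korovkin, \emph{Linear Operators and Approximation Theory}. Hindustan Publishing, 1960.

\bibitem{kunita} H. Kunita, \emph{Stochastic Flows and Stochastic Differential Equations}. Cambridge University Press, 1990.

\bibitem{pp} \'E. Pardoux and A. Piatnitski, Homogenization of a singular random one-dimensional PDE with time-varying coefficients. \emph{Ann. Probab.} 40 (2012), 1316--1356.

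\bibitem{parekh} S. Parekh, Intermediate disorder for directed polymers with space-time correlations. arXiv:2503.17888.

\bibitem{pt} J. Posp\'{\i}\v{s}il and R. Tribe, Parameter estimates and exact variations for stochastic heat equations driven by space-time white noise. \emph{Stoch. Anal. Appl.} 25 (2007), 593--611.

\bibitem{shiga} T. Shiga, Two contrasting properties of solutions for one-dimensional stochastic partial differential equations. \emph{Canad. J. Math.} 46 (1994), 415--437.

\bibitem{skor} A. V. Skorokhod, Operator stochastic differential equations and stochastic semigroups. \emph{Russian Math. Surveys} 37 (1982).

\bibitem{tsai} L.-C. Tsai, Stochastic heat flow by moments. arXiv:2410.14657.

\bibitem{walsh} J. B. Walsh, An introduction to stochastic partial differential equations. \emph{Lecture Notes in Math.} 1180, Springer, 1986, 265--439.

\end{thebibliography}

\end{document}
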